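\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tp}{^{\mathsf{T}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Lossless Expanders for All Degrees and Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d$-regular graph is a lossless expander if every small set $S$ of vertices has almost $d|S|$ neighbors. We construct such graphs in deterministic polynomial time, for every number of vertices $n$ and every sufficiently large degree $d\le n$. All sets of size up to $\Omega(n/d)$ expand, and all nontrivial eigenvalues are $O(\sqrt d)$. For $d\le n/2$, both bounds are optimal up to factors that depend only on the permitted loss. This answers a question of Har-Peled, Mendel and Ol\'ah. We also construct bipartite graphs of arbitrary imbalance that expand losslessly from both sides, again up to the optimal set size.
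\end{abstract}

\section{Introduction}

Let $G$ be a $d$-regular graph on a set $V$ of $n$ vertices, and let $\Gamma(S)$ be the set of neighbors of $S\subseteq V$. Fix a small $\delta>0$. The graph is a \emph{lossless expander} for sets of size $K$ if $|\Gamma(S)|\ge(1-\delta)d|S|$ whenever $|S|\le K$. Since $|\Gamma(S)|\le n$, this forces $K=O(n/d)$. A bipartite lossless expander is \emph{one-sided} or \emph{two-sided}, according to whether the guarantee holds for the subsets of one side or of both sides.

\paragraph{Proper expanders.}
Har-Peled, Mendel and Ol\'ah \cite{HMO} design spanners that survive the adversarial deletion of many vertices. Their main building block, a \emph{proper expander}, is a regular graph with three properties:
\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
\item Every set of size at least $C_1n/d$ has more than $(1-\delta)n$ neighbors.
\item Every set $S$ of size at most $n/(C_2d)$ has at least $(1-\delta)d|S|$ neighbors.
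\item The normalized second eigenvalue $\lambda(G)$ is at most $C_3/\sqrt d$.
\end{enumerate}
They need these graphs for degrees around $n^{1/t}$. They show that random graphs have the three properties, with $C_1=12/\delta$, with $C_2$ depending only on $\delta$, and with an absolute constant $C_3$. They ask for a deterministic polynomial time construction of graphs with (P1) or with (P2).

Property (P1) by itself holds in Ramanujan graphs, see Eq.~\eqref{eq:mix}. The difficulty is in (P2), since Kahale \cite{Kah} showed that even a nearly optimal eigenvalue guarantees expansion of only about $d/2$.

\paragraph{Previous work.}
Capalbo, Reingold, Vadhan and Wigderson \cite{CRVW} constructed one-sided lossless expanders, and other constructions followed \cite{GUV,KT,CRT,Gol}. Hsieh, Lubotzky, Mohanty, Reiner and Zhang \cite{HLMRZ} obtained two-sided ones of constant degree and constant imbalance, using Ramanujan cubical complexes. See \cite{AIRT} for a full-rank variant. In these graphs, sets of size $\gamma n$ expand, where $\gamma$ depends on the degree.

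For growing degrees, Chattopadhyay, Gurumukhani, Ringach and Zhao \cite{CGRZ} proved that the polynomially unbalanced graphs of \cite{KT} expand from both sides. They derive regular graphs of polynomial degree, in which sets of size roughly $\min(d,(n/d)^{0.99})$ expand. For $d=n^{1/t}$ and $t\ge3$, this is polynomially smaller than what (P2) requires.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|c|l|}
\hline
graph & degree & size of expanding sets & $\lambda$ & ref\\
\hline\hline
regular, & constant & $\gamma(d)\,n$ & & \cite{HLMRZ}\\
$n$ vertices & $n^{\Omega(1)}$ & $\approx\min(d,(n/d)^{0.99})$ & & \cite{CGRZ}\\
 & any large $d\le n$ & $\Omega(n/d)$ & $O(1/\sqrt d)$ & Theorem~\ref{thm:proper}\\
\hline
two-sided, & $d_1,d_2$ constant & $\gamma(d_1,d_2)\,n_i$ & & \cite{HLMRZ}\\
$n_1\ge n_2$ & $d_1=\operatorname{polylog} n_1$, with & side 1: $\approx n_2^{0.99}$ & & \cite{CGRZ}\\
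 & polynomial imbalance & side 2: $\Omega(\min(n_2,n_1/n_2)/d_1)$ & & \\
 & any $d_1\ge\operatorname{quasipoly}\log\frac{2n_1}{n_2}$ & both sides: $\Omega(n_2/d_1)$ & & Theorem~\ref{thm:two}\\
\hline
\end{tabular}
\caption{Deterministic constructions of lossless expanders, for fixed $\delta$. In a bipartite graph, side $i$ has $n_i$ vertices of degree $d_i$. On either side, the largest possible size of the expanding sets is of order $n_2/d_1=n_1/d_2$.}
\label{tab}
\end{table}

\section*{Our results}

Table~\ref{tab} compares the new constructions with the earlier ones. For every $n$, and every $d$ between a constant and $n$, we construct a single graph with (P1), (P2) and (P3), where the three constants depend only on $\delta$ (Theorem~\ref{thm:proper}). This gives (P2) exactly as requested in \cite{HMO}. Our constants in (P1) and (P3) are larger than those of a random graph.

We also show that one-sided lossless expanders can be converted, as a black box, into two-sided ones. This yields two-sided lossless expanders with prescribed sizes and degrees, and with optimal set size on both sides. The imbalance is arbitrary, as long as the smaller degree is at least quasi-polynomial in the \emph{logarithm} of the imbalance (Theorem~\ref{thm:two}).

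\paragraph{Technique.}
Eigenvalues can certify lossless expansion for a family of sets that is much smaller than its ground set. Indeed, if the centered indicator vectors are nearly orthogonal, then any small subfamily is nearly disjoint. This is the second moment argument of Tanner \cite{Tan}, which was used in \cite{HMZ} for families of graphs that are lossless on average. We make our choices with a greedy procedure that picks nearly orthogonal vectors (Section~\ref{sec:select}). It is a variant of the barrier argument of Batson, Spielman and Srivastava \cite{BSS}, whose use for column selection appears in \cite{SS,You}.

\paragraph{From one side to two sides.}
View a one-sided expander as a system of points and lines. Inside the lines we pick many short disjoint \emph{segments}, so that segments from distinct lines are nearly disjoint, no matter how the lines overlap. We then join the segments of two such systems, in pairs, by complete bipartite graphs. A small set of points meets almost every one of its lines only once. It thus hits segments of distinct lines, and the partners of these segments barely overlap.

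The resulting graph is a tripartite line product, a notion from \cite{HMMP} that extends \cite{AC} and underlies \cite{HLMRZ}. Those works place the same gadget on every line. Here the gadgets differ and are chosen together, so the base graph needs nothing beyond one-sided expansion. See Section~\ref{sec:two}.

\paragraph{Adding the eigenvalue bound.}
In a graph of degree $r$ with $\lambda=O(1/\sqrt r)$, small sets lose only a constant factor in expansion. We divide most vertices of such a graph into a constant number of classes, so that collisions within a class are rare. A hash function removes the collisions between classes, and two copies of a constant degree two-sided expander attach and detach the hash values. Repairing a spectral expander by small components is the idea of the zig-zag constructions \cite{RVW,CRVW}. Because of the classes, our components do not grow with $r$, and so they cost only a constant factor in the eigenvalue. See Section~\ref{sec:proper}, and Section~\ref{sec:reliable} for the application to reliable networks.

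\paragraph{Efficient construction.}
Throughout, to \emph{construct} a graph is to output it deterministically, in time polynomial in its size. The exponent is an absolute constant. We do not claim that a single neighbor can be computed in polylogarithmic time.

\section{Preliminaries}

\subsection{Graphs and matrices}

Logarithms are in base two, and $\|\cdot\|$ is the Euclidean norm or the operator norm. We write $\one_S$ for the indicator vector of $S$, and $J$ for an all-ones matrix. As in the random model of \cite{HMO}, graphs may have loops and parallel edges, unless they are called simple. A $d$-regular graph $G$ is a symmetric nonnegative integer matrix with row sums $d$, and $\lambda(G)=\|G-(d/n)J\|/d$.

For $S\ne\emptyset$ and $T=V\setminus\Gamma(S)$, we have $0=\one_T\tp G\one_S\ge d|S||T|/n-\lambda(G)d\sqrt{|S||T|}$. Hence
\begin{equation}\label{eq:mix}
|V\setminus\Gamma(S)|\le\lambda(G)^2n^2/|S|.
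\end{equation}

\subsection{Expansion in bipartite graphs}

\begin{definition}
Fix one side of a bipartite graph. The \emph{excess} of a set $F$ of edges is $|F|$ minus the number of distinct endpoints of $F$ on the opposite side. The fixed side is \emph{$(K,\Delta)$-good} if, for each of its subsets $S$ of size at most $K$, the edges incident to $S$ have excess at most $\Delta|S|$.
\end{definition}

To \emph{split} a vertex is to replace it by several vertices, and to distribute its edges among them.

\begin{lemma}\label{lem:mono}
Suppose a side is $(K,\Delta)$-good. If $S$ is a subset of this side with $|S|\le K$, then any set of edges incident to $S$ has excess at most $\Delta|S|$. The side remains $(K,\Delta)$-good after deleting edges or vertices, and after splitting vertices on either side.
\end{lemma}
\begin{proof}
Adding an edge to a set never decreases its excess. This gives the first claim, and handles deletions. Splitting on the opposite side can only increase the number of distinct endpoints. After splitting on the fixed side, the edges of a set $S$ come from at most $|S|$ original vertices, and the first claim applies.
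\end{proof}

The only expander construction we import is the following.

\begin{theorem}[{\cite[Section 7]{CRVW}}]\label{thm:crvw}
For integers $N\ge K\ge1$ and $\eta\in(0,1/2)$, there is an integer $\kappa$ with
\[
\log\kappa=O\Bigl(\log^3\frac{\log(2N/K)}{\eta}\Bigr),
\]
and a deterministic algorithm, running in time polynomial in $N$ and $\kappa$, that outputs the following bipartite graph. It has $N$ left vertices, all of the same degree $k_0\le\kappa$, and at most $\kappa K$ right vertices. Its left side is $(K,\eta k_0)$-good.
\end{theorem}

This is the graph form of their explicit lossless conductor, which shortens its input by $t$ bits using a seed of length $O(\log^3(t/\eta))$. We have weakened their bound on the size of the right side, and absorbed the rounding to powers of two into $\kappa$.

\subsection{Miscellaneous}

By the Cauchy--Schwarz inequality, a vector $y\ne0$ has at least $\|y\|_1^2/\|y\|^2$ nonzero entries. In particular, for a family $T$ of sets of size $m$,
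\begin{equation}\label{eq:union}
\Bigl\|\sum_{s\in T}\one_s\Bigr\|\le(1+4\eta)\sqrt{m|T|}
\quad\Longrightarrow\quad
\Bigl|\bigcup_{s\in T}s\Bigr|\ge(1-8\eta)m|T|.
\end{equation}

Let $s$ be a uniformly random $m$-element subset of a set $F$. Its \emph{mean} is $z=(m/|F|)\one_F$, and its \emph{deviation} is $v=\one_s-z$. Both are zero if $m=0$. We have
\begin{equation}\label{eq:cov}
\|v\|^2\le m\qquad\text{and}\qquad\Ex[vv\tp]\preceq\diag(z).
\end{equation}
Indeed, $v=0$ unless $0<m<f$, where $f=|F|$. In that case, on the coordinates of $F$, the covariance matrix is $\frac{m(f-m)}{f(f-1)}(I-J/f)$.

\section{Selecting nearly orthogonal vectors}\label{sec:select}

\subsection{The selection procedure}

\begin{lemma}\label{lem:select}
Let $\rho>0$ and $\eta\in(0,1/6]$. In each of $t$ rounds, we are offered a finitely supported random vector $v$, whose distribution may depend on the earlier rounds, and we select one of its values. Suppose that, in every round,
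\[
\Ex\|v\|^2\le\rho\qquad\text{and}\qquad\Ex[vv\tp]\preceq(\eta^2\rho/t)I.
\]
Then we can select $v_1,\dots,v_t$ so that the matrix with these columns has norm at most $(1+3\eta)\sqrt\rho$. In particular, $\|\sum_{i\in T}v_i\|\le(1+3\eta)\sqrt{\rho|T|}$ for every set $T$ of rounds.
\end{lemma}
\begin{proof}
Let $\sigma=\eta^2\rho/t$ and $u_i=(1+2\eta+4\eta i/t)\rho\le2\rho$. Let $P_i=\sum_{j\le i}v_jv_j\tp$ and $\Psi(u,P)=\tr\bigl(P(uI-P)^{-1}\bigr)$. We maintain that
\[
P_i\prec u_iI\qquad\text{and}\qquad\Psi(u_i,P_i)\le i/\eta.
\]
This holds for $i=0$. For $i=t$ it implies the lemma, as $u_t\le(1+3\eta)^2\rho$.

In round $i$, write $P=P_{i-1}$, $u=u_i$, $Q=(uI-P)^{-1}$ and $X=PQ$. Then $X\succeq0$ and $uQ=I+X$. Set $w=\tr(X+X^2)$ and $g=(\rho+2\sigma w)/(\eta\rho)$. Summing over the eigenvalues $\xi$ of $P$, and using $u-u_{i-1}=4\sigma/\eta$, we get
\begin{equation}\label{eq:shift}
\Psi(u_{i-1},P)-\Psi(u,P)
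\ge\frac{4\sigma}{\eta}\sum_\xi\frac{\xi}{(u-\xi)^2}
=\frac{4\sigma w}{\eta u}\ge g-\frac1\eta.
\end{equation}
In particular, $\sigma\tr X=\sigma\Psi(u,P)\le\sigma t/\eta=\eta\rho$. It follows that
\[
\Ex[v\tp Qv]\le\frac{\rho+\sigma\tr X}{u}\le\frac{(1+\eta)\rho}{u}
\qquad\text{and}\qquad
\Ex[u\,v\tp Q^2v]\le\frac{\rho+2\sigma w}{u}=\frac{g\eta\rho}{u}.
\]
Thus the quadratic form $f(v)=u\,v\tp Q^2v+g\,v\tp Qv$ has expectation at most $g(1+2\eta)\rho/u\le g$. Select any value $v$ with $f(v)\le g$. As $Q$ is positive definite, we have $v\tp Qv<1$, and so $P+vv\tp\prec uI$. By the Sherman--Morrison formula,
\[
\Psi(u,P+vv\tp)-\Psi(u,P)=\frac{u\,v\tp Q^2v}{1-v\tp Qv}\le g.
\]
Together with Eq.~\eqref{eq:shift}, this shows that the potential grows by at most $1/\eta$.
\end{proof}

\begin{remark}
All our uses of Lemma~\ref{lem:select} take polynomial time. In each of them, we first pick a uniformly random item from an explicit list. The item is either the vector $v$ itself, or a pair $(F,m)$, in which case $v$ is the deviation of a random $m$-element subset of $F$. The expectation of $f(v)$ is then determined by the probabilities that single elements and pairs belong to the subset. These are easy to compute, also after some elements have been decided. The method of conditional expectations therefore finds a value with $f(v)\le\Ex f$. The vectors have rational entries with polynomially bounded denominators, so exact arithmetic uses polynomially many bits.
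\end{remark}

\subsection{One-sided expanders with a small right side}

\begin{lemma}\label{lem:tight}
Let $N,K,\eta,\kappa$ be as in Theorem~\ref{thm:crvw}, where $1/\eta\ge6$ is an integer. One can construct a bipartite graph with $N$ left vertices, all of the same degree $k\le\kappa^2$, and with $M=kK/\eta^2$ right vertices, whose left side is $(K,9\eta k)$-good.
\end{lemma}
\begin{proof}
Take the graph of Theorem~\ref{thm:crvw}, and let $k=k_0\kappa$. We assign to each of its right vertices a $\kappa$-element subset of $[M]=\{1,\dots,M\}$, by applying Lemma~\ref{lem:select}, with $\rho=\kappa$, to the deviation of a random subset. The hypothesis holds by Eq.~\eqref{eq:cov}, since there are at most $\kappa K$ rounds and $\kappa K\cdot\kappa/M\le\eta^2\kappa$. Replace every edge by $\kappa$ edges, from its left endpoint to the subset of its right endpoint.

Let $S$ be a left set with $|S|\le K$, and let $T$ be its original neighborhood. Then $(1-\eta)k_0|S|\le|T|\le k_0K$. The means of the subsets of $T$ add up to a vector of norm $\kappa|T|/\sqrt M\le\eta\sqrt{\kappa|T|}$. Their deviations add up to a vector of norm at most $(1+3\eta)\sqrt{\kappa|T|}$. By Eq.~\eqref{eq:union}, the set $S$ now has at least $(1-9\eta)k|S|$ neighbors.
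\end{proof}

\subsection{Spectral expanders of bounded degree}

We need a spectral expander of any given size and maximum degree, with no parallel edges.

\begin{lemma}\label{lem:spectral}
For integers $1\le r\le N$, one can construct an $N\times N$ zero-one matrix $Y$, with all row and column sums at most $r$, such that $\|Y-(r/N)J\|\le150\sqrt r$.
\end{lemma}
\begin{proof}
We first select the columns, and then trim the rows. Let $N'=N+\lceil N/\sqrt r\rceil$. Select $N$ subsets of $[N']$ of size $r$, by applying Lemma~\ref{lem:select} to their deviations, with $\eta=1/6$ and $\rho=36r$. They form the columns of an $N'\times N$ matrix $Y_0$ with $\|Y_0-(r/N')J\|\le9\sqrt r$.

The vector of row sums of $Y_0$ is within distance $9\sqrt{rN}$ of $(rN/N')\one$. Let $\phi_a\in[0,1]$ be the smallest fraction of the ones in row $a$ whose removal leaves at most $r$ ones. Then $\|\phi\|\le9\sqrt{N/r}$. Consequently, $Y_0\tp\phi$ is the sum of a constant vector with entries at most $9\sqrt r$, and a vector of norm at most $81\sqrt N$. At most $81^2N/r$ of its entries exceed $10\sqrt r$. Replace the corresponding columns of $Y_0$ by zeros, and call the result $Y_1$. We have
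\[
\|Y_1-Y_0\|\le9\sqrt r+(r/N')\sqrt{N'\cdot81^2N/r}\le90\sqrt r.
\]
Define $\phi'$ for $Y_1$ as $\phi$ was defined for $Y_0$. Then $\phi'\le\phi$, and all entries of $Y_1\tp\phi'$ are at most $10\sqrt r$.

Next, we run $N$ rounds. In each round, pick a random unused row $a$ of $Y_1$, and a random subset $s$ containing exactly a $\phi'_a$ fraction of its ones. Let $v$ be the deviation of $s$. There are always at least $N/\sqrt r$ unused rows, so Eq.~\eqref{eq:cov} gives $\Ex[vv\tp]\preceq(10r/N)I$, and hence $\Ex\|v\|^2\le10r$. Apply Lemma~\ref{lem:select} with $\eta=1/6$ and $\rho=360r$. The selected deviations form a matrix of norm at most $29\sqrt r$.

Let $Y$ consist of the $N$ selected rows, with their selected subsets removed. All its row and column sums are at most $r$. Up to the matrix of deviations, $Y$ is a submatrix of $Y_1-\diag(\phi')Y_1$. By entrywise domination,
\[
\|\diag(\phi')Y_1\|\le\|\diag(\phi)Y_0\|\le9\sqrt r+(r/N')\|\phi\|\sqrt N\le18\sqrt r.
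\]
Finally, replacing $(r/N')J$ by $(r/N)J$ costs $r(N'-N)/N'\le2\sqrt r$. The total is at most $(9+90+29+18+2)\sqrt r$.
\end{proof}

\section{From one-sided to two-sided expanders}\label{sec:two}

A \emph{line system} consists of a set of points and a list of subsets of it, called \emph{lines}. Its \emph{depth} is the largest number of lines containing a point. It is $(K,\Delta)$-good if the side of the points is $(K,\Delta)$-good in the incidence graph.

\subsection{Cutting lines into segments}

\begin{lemma}\label{lem:segments}
Let $\eta\le1/8$, and let $q\ge k/\eta^2$ and $m\ge3k/\eta^2$ be integers, with $q$ divisible by four. Consider a line system of depth at most $k$, with $\mu$ lines of size $2qm$. One can construct $3q\mu/4$ sets of size $m$, called segments, such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Each segment is assigned to a line containing it. A line has at most $q$ segments, and they are disjoint.
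\item Any family $T$ of segments assigned to distinct lines covers at least $(1-8\eta)m|T|$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
We select one segment in each of $t=3q\mu/4$ rounds. A line is \emph{open} if it has fewer than $q$ segments. At least $\mu/4$ lines are open at all times. Pick a random open line $\ell$, and a random $m$-element subset of the part of $\ell$ that its own segments do not yet cover. This part has at least $qm$ points, so the mean of the subset is entrywise at most $\one_\ell/q$. By Eq.~\eqref{eq:cov}, the deviation $v$ satisfies $\|v\|^2\le m$ and
\[
\Ex[vv\tp]\preceq\frac{4k}{q\mu}I=\frac{3k}{t}I\preceq\frac{\eta^2m}{t}I.
\]
Apply Lemma~\ref{lem:select} with $\rho=m$. Property (i) is immediate.

For (ii), let $z$ be the sum of the means of the segments in $T$. Their lines are distinct, so $\|z\|_\infty\le k/q\le\eta^2$. Also $\|z\|_1=m|T|$, and thus $\|z\|\le\eta\sqrt{m|T|}$. The sum of the deviations has norm at most $(1+3\eta)\sqrt{m|T|}$. The claim follows from Eq.~\eqref{eq:union}.
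\end{proof}

\subsection{Joining two line systems}

\paragraph{Construction.}
For $i=1,2$, take a $(K,\Delta)$-good line system on a point set $V_i$, of depth at most $k$, with $\mu$ lines of size $2qm_i$. Assume that both systems satisfy the hypotheses of Lemma~\ref{lem:segments}, and cut them into segments. For every $j\in[\mu]$, match as many segments as possible of the $j$th line of the first system to segments of the $j$th line of the second. For every matched pair, add a complete bipartite graph between its two segments. Let $G_0$ be the resulting graph on $V_1$ and $V_2$, keeping parallel edges.

\paragraph{Analysis.}
\begin{lemma}\label{lem:join}
The graph $G_0$ has at least $q\mu m_1m_2/2$ edges. The side $V_1$ is $(K,(\Delta+8\eta k)m_2)$-good, and the side $V_2$ is $(K,(\Delta+8\eta k)m_1)$-good.
\end{lemma}
\begin{proof}
Two lines with $a,b\le q$ segments give $\min(a,b)\ge a+b-q$ pairs. Hence there are at least $3q\mu/2-q\mu=q\mu/2$ pairs.

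Let $S\subseteq V_1$ with $|S|\le K$. Let $h$ count the pairs $(x,s)$, where $s$ is a matched segment and $x\in S\cap s$. Then $S$ has $hm_2$ edges in $G_0$. Segments of a line are disjoint, so these pairs correspond to $h$ distinct edges of the incidence graph. By Lemma~\ref{lem:mono}, the number $\tau$ of lines that they involve satisfies $h-\Delta|S|\le\tau\le k|S|$.

From each of these lines, take one matched segment that meets $S$. The partners of these segments belong to distinct lines, and are contained in $\Gamma(S)$. Thus $|\Gamma(S)|\ge(1-8\eta)m_2\tau$. The excess is at most $(h-\tau+8\eta\tau)m_2\le(\Delta+8\eta k)m_2|S|$. The argument for $V_2$ is symmetric.
\end{proof}

\subsection{Fixing the sizes and the degrees}

\begin{lemma}\label{lem:regular}
Let $\eps\le1/10$ and $n_1d_1=n_2d_2=E$, where $d_1,d_2\ge1/\eps$ and $\eps E>2d_1d_2$. Let $G_0$ be a bipartite graph with at least $E$ edges. Suppose its side $V_i$ has at most $\eps^2n_i$ vertices and is $(K,\eps d_i)$-good, for $i=1,2$. Then one can construct a simple bipartite graph, with $n_i$ vertices of degree $d_i$ on side $i$, in which every set $S$ on side $i$ with $|S|\le K$ has at least $(1-7\eps)d_i|S|$ neighbors.
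\end{lemma}
\begin{proof}
Keep any $\lfloor(1-\eps)E\rfloor$ edges. As long as some $V_i$ has a vertex of degree below $d_i/\eps$, delete this vertex. This removes at most $2\eps E$ edges, so between $(1-4\eps)E$ and $(1-\eps)E$ edges remain.

Let $d_i'=\lfloor(1-5\eps)d_i\rfloor\ge(1-6\eps)d_i$. A vertex of $V_i$ of degree $x$ can be split into $j$ vertices with degrees in $[d_i',d_i]$, for any integer $j$ in $[x/d_i,x/d_i']$. Since $x\ge d_i/\eps$, we have
\[
\Bigl\lceil\frac x{d_i}\Bigr\rceil\le\frac{(1+\eps)x}{d_i}
\le\frac{x}{(1-4\eps)d_i}\le\frac{(1-\eps)x}{d_i'}\le\Bigl\lfloor\frac x{d_i'}\Bigr\rfloor.
\]
Over $V_i$, the second term sums to at most $n_i$, and the third sums to at least $n_i$. We can therefore split $V_i$ into exactly $n_i$ vertices, with degrees in $[d_i',d_i]$. By Lemma~\ref{lem:mono}, the graph now has the required expansion.

Keep one copy of every edge, which changes no neighborhood. Then add arbitrary \emph{new} edges until all the degrees are correct. There are at least $\eps E$ new edges. Suppose a new edge $uv$ is parallel to another edge. At most $2d_1d_2<\eps E$ edges touch $\Gamma(u)\cup\Gamma(v)$, so some new edge $u'v'$ does not, where $u'$ is on the side of $u$. Replace $uv$ and $u'v'$ by the new edges $uv'$ and $u'v$. This preserves the degrees and the old edges, and increases the number of adjacent pairs. After at most $E$ such steps the graph is simple.
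\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:two}
There is an absolute constant $c$ for which the following holds. Let $\delta\in(0,1/2)$, and let $n_1\ge n_2\ge d_1$ and $d_2$ be positive integers, such that $n_1d_1=n_2d_2$ and
\[
\log d_1\ge c\log^3\frac{\log(2n_1/n_2)}{\delta}.
\]
Then one can construct a simple bipartite graph, with $n_i$ vertices of degree $d_i$ on side $i$, such that for $i=1,2$ and every set $S$ on side $i$,
\[
|S|\le\delta^c\,n_2/d_1\quad\Longrightarrow\quad|\Gamma(S)|\ge(1-\delta)d_i|S|.
\]
\end{theorem}
\begin{proof}
Let $E=n_1d_1$ and $\nu=n_2/d_1=E/(d_1d_2)$. Set
\[
\eps=\frac1{\lceil7/\delta\rceil},\qquad\alpha=\frac{64}{\eps^2},\qquad
\eta=\frac{\eps}{34\alpha},\qquad K=\Bigl\lfloor\frac{\eta^4\nu}{8\alpha^2}\Bigr\rfloor.
\]
For large $c$, it is enough to handle sets of size at most $K$. If $K=0$, any simple biregular graph will do, such as the one joining the vertices of side one to consecutive cyclic intervals of length $d_1$. So assume $K\ge1$, and hence $\nu\ge8\alpha^2/\eta^4$.

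Let $H$ be the graph of Lemma~\ref{lem:tight} for $N=n_1$. It has left degree $k\le\kappa^2$, and $M=kK/\eta^2$ right vertices. Since $n_1/K\le\delta^{-O(1)}d_1n_1/n_2$, we have
\[
\log\kappa=O\Bigl(\log^3\frac{\log(2n_1/n_2)}{\delta}+(\log\log d_1)^3\Bigr).
\]
For large $c$, the assumption on $d_1$ thus implies
\begin{equation}\label{eq:degree}
d_2\ge d_1\ge\kappa^4/\eta^2\ge k^2/\eta^2.
\end{equation}
Set $q=4k/\eta^2$, $m_1=\lceil\alpha d_2/k\rceil$ and $m_2=\lceil\alpha d_1/k\rceil$. By Eq.~\eqref{eq:degree}, we have $m_i\ge3k/\eta^2$, and the rounding loses at most a factor of two. Therefore
\[
\frac{2E}{qm_1m_2}\ge\frac{\eta^2k\nu}{8\alpha^2}\ge M.
\]
Let $\mu$ be the left hand side, rounded up. Then $M\le\mu\le4E/(qm_1m_2)$.

For $i=1,2$, take a copy of $H$ restricted to a set $V_i$ of $\lfloor\eps^2n_i\rfloor$ left vertices, and keep one copy of every edge. Each vertex of $V_i$ has at least $(1-9\eta)k\ge k/2$ neighbors. The number of edges is thus at least
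\[
\frac{\eps^2kn_i}{4}=\frac{16kn_i}{\alpha}\ge\frac{16E}{m_{3-i}}\ge2\mu\cdot2qm_i.
\]
Cut the neighborhood of every right vertex into disjoint lines of size $2qm_i$, discarding the remainder. This gives at least $2\mu-M\ge\mu$ lines, and we keep $\mu$ of them. The resulting system has depth at most $k$, and it is $(K,9\eta k)$-good by Lemma~\ref{lem:mono}.

Lemma~\ref{lem:join} now gives a graph with at least $E$ edges. Its side $V_i$ is $(K,\eps d_i)$-good, since $17\eta km_{3-i}\le34\eta\alpha d_i=\eps d_i$. Also $\eps\nu>2$ and $d_i\ge1/\eps$, so Lemma~\ref{lem:regular} applies and completes the proof. By Eq.~\eqref{eq:degree}, all the intermediate objects have size polynomial in $n_1$.
\end{proof}

\section{Proper expanders of every degree}\label{sec:proper}

Fix $\delta\in(0,1/2)$. Let $\eps$ be the largest power of $1/2$ that is at most $\delta/17$. Let $p=2^{16}/\eps^3$, and let $\FF$ be the field with $p$ elements.

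\subsection{Dividing a spectral expander into classes}

Let $p\le r\le n$ and $N=pn/2$. Let $R$ be the bipartite graph on the rows and columns of the matrix $Y$ of Lemma~\ref{lem:spectral}. We also write $R$ for its symmetric $pn\times pn$ adjacency matrix.

\begin{lemma}\label{lem:classes}
One can partition each side of $R$ into $p/2$ classes of size $n$, and mark a $1-2\eps$ fraction of the classes, so that all vertices in marked classes have degree at least $(1-\eps)r$. Furthermore, every set $T$ of at most $n/r$ vertices satisfies:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\|R\one_T\|\le151\sqrt{r|T|}$.
\item If $T$ lies in one marked class, then $\|R\one_T\|\le(1+4\eps)\sqrt{r|T|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two sides are treated in the same way, and they contribute to disjoint coordinates of $R\one_T$. So consider only the columns, and let $\widetilde Y=Y-(r/N)J$. If $r|T|\le n$, then
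\[
\|(r/N)J\one_T\|=r|T|/\sqrt N\le\eps\sqrt{r|T|}.
\]
This proves (i). For (ii), it suffices that the columns of $\widetilde Y$ in a marked class form a matrix of norm at most $(1+3\eps)\sqrt r$.

Since $\|\widetilde Y\tp\one\|^2\le150^2rN$, at most $150^2N/(\eps^2r)\le\eps N$ columns of $Y$ have sum below $(1-\eps)r$. Set them aside. We form the $(1-2\eps)p/2$ marked classes one after the other, each in $n$ rounds. In a round, $v$ is a random column of $\widetilde Y$ that is neither used nor set aside. There are always at least $\eps N$ such columns. Hence
\[
\Ex[vv\tp]\preceq\frac{\widetilde Y\widetilde Y\tp}{\eps N}\preceq\frac{150^2r}{\eps N}I\preceq\frac{\eps^2r}{n}I.
\]
If the column has $x\le r$ ones in $Y$, then $\|v\|^2=x(1-2r/N)+r^2/N\le r$. Lemma~\ref{lem:select}, with $\eta=\eps$ and $\rho=r$, selects a class with the required norm. The leftover columns are divided arbitrarily into unmarked classes.
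\end{proof}

\subsection{Separating the classes}

\paragraph{Construction.}
Index the $p$ classes by $\FF$, and identify each class with $[n]$. A vertex of $R$ is then a pair $(u,i)\in[n]\times\FF$. Define a graph $R^*$ on $[n]\times\FF^3$, in which $(u,i,x,y)$ is adjacent to $(u',i',x',y')$ if $(u,i)$ and $(u',i')$ are adjacent in $R$, and
\[
y+y'=ix'+i'x.
\]
The condition is symmetric. The degree of $(u,i,x,y)$ is $p$ times the degree of $(u,i)$.

\paragraph{Analysis.}
\begin{lemma}\label{lem:hash}
Let $T^*$ be a set of at most $n/r$ vertices of $R^*$, whose projections to $R$ are distinct and lie in marked classes. Then $T^*$ has at least $(1-12\eps)pr|T^*|$ neighbors in $R^*$.
\end{lemma}
\begin{proof}
Let $T$ be the projection of $T^*$, and let $T_i$ be its part in class $i$. Fix a vertex $(u',i')$ of $R$. If $(u,i)$ is adjacent to it, then the neighbors of $(u,i,x,y)$ above $(u',i')$ form a line of slope $i$ in the plane of pairs $(x',y')$. Two such lines share at most $p$ points, and they share only one point if their slopes differ. Counting common neighbors over the ordered pairs in $T^*$, and using Lemma~\ref{lem:classes}, we get
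\[
\|R^*\one_{T^*}\|^2\le p\sum_i\|R\one_{T_i}\|^2+\|R\one_T\|^2
\le\bigl((1+4\eps)^2p+151^2\bigr)r|T|\le(1+5\eps)^2pr|T|.
\]
On the other hand, $\|R^*\one_{T^*}\|_1\ge(1-\eps)pr|T|$. The claim follows from the Cauchy--Schwarz inequality, as $(1-\eps)^2/(1+5\eps)^2\ge1-12\eps$.
\end{proof}

\subsection{The product graph}

\paragraph{Construction.}
Apply Theorem~\ref{thm:two} with $n_1=n_2=n$ and with loss $\eps/p^3$. For a suitable integer $a=\exp(O(\log^3(1/\delta)))$ and all $n\ge ap^3$, it gives an $ap^3$-regular bipartite graph $A$ between a set $V$ and $[n]$. Both sides of $A$ are $(\gamma n,\eps a)$-good, where $\gamma=\delta^{O(1)}/a\le1$.

Decompose $A$ into perfect matchings, and group them into $a$-regular graphs $A_\omega$, one for every $\omega\in\FF^3$. Let $A^*$ be the bipartite graph between $V$ and $[n]\times\FF^3$ that joins $v$ to $(u,\omega)$ when $vu$ is an edge of $A_\omega$. It is obtained from $A$ by splitting the vertices of $[n]$. Viewing these graphs as matrices with rows indexed by $V$, set
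\[
G_1=A^*R^*(A^*)\tp\qquad\text{and}\qquad b=a^2p^4.
\]
Then $G_1$ is a graph on $V$, with maximum degree at most $ap^3\cdot pr\cdot a=br$.

\paragraph{Analysis.}
\begin{lemma}\label{lem:expand}
Every $S\subseteq V$ with $|S|\le\gamma n/(br)$ has at least $(1-16\eps)br|S|$ neighbors in $G_1$.
\end{lemma}
\begin{proof}
Consider the edges at $S$ in the graphs $A_{(i,x,y)}$ for which class $i$ is marked. There are $(1-2\eps)ap^3|S|$ of them. By Lemma~\ref{lem:mono}, they reach at least $(1-3\eps)ap^3|S|$ distinct vertices $u\in[n]$. For each such $u$, choose one of these edges that reaches it, say from $A_\omega$, and put $(u,\omega)$ into a set $T^*$.

We have $pr|T^*|\le br|S|\le\gamma n$. By Lemma~\ref{lem:hash}, the neighborhood $T'$ of $T^*$ in $R^*$ satisfies $(1-12\eps)pr|T^*|\le|T'|\le\gamma n$. In $A^*$, the set $T'$ has $a|T'|$ edges. By Lemma~\ref{lem:mono}, they reach at least $(1-\eps)a|T'|$ vertices of $V$, all of which are neighbors of $S$ in $G_1$. Multiplying the three estimates gives the claim.
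\end{proof}

\begin{lemma}\label{lem:norm}
We have $\|G_1-(br/n)J\|\le75ap^3\sqrt{br}$.
\end{lemma}
\begin{proof}
Let $R_{ii'}$ be the $n\times n$ block of $R$ between the classes $i$ and $i'$. Then
\[
G_1=\sum A_\omega R_{ii'}A_{\omega'}\tp,
\]
where the sum is over $\omega=(i,x,y)$ and $\omega'=(i',x',y')$, with $i$ and $i'$ on opposite sides and $y+y'=ix'+i'x$. There are $p^5/2$ terms. Each block is within $150\sqrt r$ of $(r/N)J$ in norm. As $A_\omega$ and $A_{\omega'}$ are $a$-regular, each term is within $150a^2\sqrt r$ of $(a^2r/N)J$. Summing, and recalling that $N=pn/2$, gives the claim.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:proper}
For every $\delta\in(0,1/2)$, there is a constant $C=\exp(O(\log^3(1/\delta)))$ for which the following holds. For all integers $n\ge d\ge C$, one can construct, in time polynomial in $n$, a $d$-regular graph $G$ on $n$ vertices such that:
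\begin{enumerate}[label=\textup{(P\arabic*)},itemsep=0pt]
\item If $|S|\ge Cn/d$, then $|\Gamma(S)|>(1-\delta)n$.
\item If $|S|\le n/(Cd)$, then $|\Gamma(S)|\ge(1-\delta)d|S|$.
\item $\lambda(G)\le C/\sqrt d$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $L=\lceil75ap^3\sqrt d\,\rceil$ and $r=\lfloor(d-L)/b\rfloor$. Take $C$ to be a sufficiently large constant power of $ap$. Then $p\le r\le n$, $ap^3\le n$ and $1/C\le\gamma$, and furthermore $L\le d-br\le2L\le\eps d$. Construct $G_1$ for this $r$. It has (P2) by Lemma~\ref{lem:expand}, and adding edges preserves this. It remains to make it $d$-regular at a small cost in norm.

Let $x=br\one-G_1\one$. The entries of $x$ are integers between $0$ and $d$, and $\|x\|\le L\sqrt n$ by Lemma~\ref{lem:norm}. Make a list in which every vertex $v$ appears $x_v$ times, each time with weight $x_v$, sorted by nonincreasing weight. Deal the list cyclically to the $n$ vertices, and let $Z_{vw}$ be the number of copies of $v$ dealt to $w$. The row sums of $Z$ are given by $x$. The list has length at most $Ln$, so the column sums are at most $L$.

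Apart from the first one, every item dealt to $w$ weighs at most the average of the $n$ items preceding it. These windows are disjoint, so
\[
\sum_vZ_{vw}x_v\le d+\|x\|^2/n\le2L^2.
\]
The left hand side is the sum of row $w$ of the symmetric nonnegative matrix $Z\tp Z$. Hence $\|Z\|\le\sqrt2L$.

The degrees of $G_1+Z+Z\tp$ lie between $br$ and $br+L\le d$. Add a diagonal matrix, with entries at most $2L$, to get a $d$-regular graph $G$. Then
\[
\|G-(d/n)J\|\le L+2\sqrt2L+2L+(d-br)\le8L.
\]
Thus $\lambda(G)=O(ap^3/\sqrt d)$. This gives (P3), and (P1) follows from Eq.~\eqref{eq:mix}.
\end{proof}

\section{Reliable expanders and spanners}\label{sec:reliable}

We now derive a deterministic version of the reliable vertex expanders of \cite{HMO}, with the same degree up to an absolute constant factor. The proof follows their pruning argument.

\begin{theorem}\label{thm:reliable}
For every $\vartheta\in(0,1)$ there is $c>0$, such that for all integers $n$ and $h$ with $1/c\le h\le cn$, one can construct a graph $G$ on $n$ vertices, of degree $d=\lceil16h/\vartheta\rceil$, with the following property. For every set $B$ of vertices, there is $B^+\supseteq B$ with $|B^+|\le(1+\vartheta)|B|$, such that in $G\setminus B^+$:
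\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Every set $U$ of size at most $cn/h$ has at least $h|U|$ neighbors.
\item Any two vertices are within $2t$ hops, for every integer $t$ with $h^t\ge n/c$.
\end{enumerate}
\end{theorem}
\begin{proof}
Use Theorem~\ref{thm:proper} with $\delta=\vartheta/16$, and take $c$ small enough in terms of $\vartheta$ and $C$. If $(1+\vartheta)|B|\ge n$, let $B^+=V$. Otherwise $|V\setminus B|\ge\vartheta n/2$. Remove $B$, and then repeatedly remove a vertex that has fewer than $\vartheta d/8$ edges to the remaining vertices.

Let $X$ be the first $s$ vertices removed after $B$, where $1\le s\le\vartheta n/4$. Let $W=V\setminus(B\cup X)$, so that $|W|\ge\vartheta n/4$. The matrix $G-(d/n)J$ maps $\one_W$ and $-\one_{B\cup X}$ to the same vector. Therefore
\[
\vartheta ds/8\ge\one_X\tp G\one_W\ge\vartheta ds/4-C\sqrt{ds(|B|+s)}.
\]
Since $d\ge1024C^2/\vartheta^3$, this gives $s\le(\vartheta/16)(|B|+s)$, and so $s\le\vartheta|B|/15<\lfloor\vartheta n/4\rfloor$. The process thus stops within $\vartheta|B|/15$ steps. Let $W$ now be the final set of survivors, and let $B^+=V\setminus W$.

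Let $K=\lfloor n/(Cd)\rfloor\ge1$, and let $U\subseteq W$ with $|U|\le K$. At least $\vartheta d|U|/8$ edges go from $U$ to $W$. View $G$ as a bipartite graph on two copies of $V$. By (P2) and Lemma~\ref{lem:mono}, these edges reach at least $\vartheta d|U|/16\ge h|U|$ vertices. This proves (i).

It follows that a ball of radius $t-1$ in $G\setminus B^+$ has at least $\min(h^{t-1},hK)\ge Cn/d$ vertices. By (P1), a ball of radius $t$ misses fewer than $\delta n\le|W|/4$ vertices of $W$. Any two such balls intersect, which proves (ii).
\end{proof}

A graph with property (ii) is a $\vartheta$-reliable $2t$-spanner of the uniform metric. Take $h=\lceil\max(1/c,(n/c)^{1/t})\rceil$, and use the complete graph if $h>cn$.

\begin{corollary}
For all $n$, $t$ and $\vartheta\in(0,1)$, one can deterministically construct a $\vartheta$-reliable $2t$-spanner of the $n$-point uniform metric, against an adaptive adversary, with $O_\vartheta(n^{1+1/t})$ edges.
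\end{corollary}

\section{Concluding remarks and open problems}

\paragraph{The constant in the eigenvalue.}
The constant in (P3) is absolute for random graphs, while ours grows as $\delta$ tends to zero. We do not know how to remove this dependence.

\paragraph{The degree for large imbalance.}
Theorem~\ref{thm:crvw} enters the proof of Theorem~\ref{thm:two} only through the requirement $d_1\ge\kappa^4/\eta^2$. Any better one-sided construction therefore carries over to the two-sided setting, with a polynomial loss. In particular, a bound on $\kappa$ that is polynomial in $\log(2N/K)/\eta$ would give degrees that are polylogarithmic in the imbalance.

\paragraph{Strongly explicit constructions.}
The selection procedure inspects the whole graph. It would be interesting to achieve the parameters of Theorems~\ref{thm:two} and~\ref{thm:proper} with a neighbor function computable in polylogarithmic time.

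\end{document}
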